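\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\In}{\subseteq}
\newcommand{\J}{\mathsf{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\range}{\mathrm{range}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A negative solution to Post's problem on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every point of a computable metric space has a Turing jump, so Post's problem can be posed relative to any such point.
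We prove that the Friedberg--Muchnik theorem does not survive this relativization.
There is a continuous function $f:[0,1]\to\IR$ with jump $0'$ such that every set that is c.e.\ in $f$ is either computable from $f$ or, together with $f$, computes the jump of $f$.
Among computable Banach spaces, Post's problem is solvable at all points exactly in the finite-dimensional ones.
The obstruction is topological. The points that we use occur above every oracle if and only if the space has a subspace without Haver's property~C.
With the Galois connection between Turing jumps and limits we obtain a single point of a represented space at which Post's problem has a negative solution on all levels of the arithmetical hierarchy simultaneously.
As applications we show that no solution to Post's problem on $\CC[0,1]$ has a degree that is independent of the name of the input, and we construct a countable structure with exactly two degrees of relatively intrinsically c.e.\ relations.
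\end{abstract}

\maketitle

\section{Introduction}

Post~\cite{Pos44} asked whether some computably enumerable (c.e.) set is neither computable nor complete.
Friedberg~\cite{Fri57} and Muchnik~\cite{Muc56} constructed such sets, and their proof works relative to every oracle $p\in\Baire$.
Their method also extends to all admissible ordinals~\cite{SS72}.
Negative solutions have been found by Simpson~\cite{Sim74} for a large admissible set under determinacy, by Friedman~\cite{Fri81} for recursion on singular cardinals of $L$, and by Hamkins and Lewis~\cite{HL02} for infinite time Turing machines.
All of these involve transfinite computations.

In computable analysis the computations are finite, but the inputs are points of metric spaces.
Brattka~\cite{Bra18} studied the Turing jump $\J_X$ of an arbitrary computable metric space $X$ and proved that all limit computable functions on $X$ factor through it.
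Thus $\J_X(x)$ plays the role of the halting problem relative to $x$, and Post's question makes sense for every $x\in X$.
Miller~\cite{Mil04} discovered that some continuous functions have no Turing degree.
For such a function $f$ one can run the Friedberg--Muchnik construction on a name of $f$, but the result is then a set that depends on the name, and not a set that is c.e.\ in $f$.
We show that this cannot be repaired. There are $f\in\CC[0,1]$ over which there are exactly two c.e.\ degrees.
To our knowledge this phenomenon has not been described before.

Section~\ref{sec:points} collects basic facts on computability relative to points.
In section~\ref{sec:diagonal} we introduce \emph{diagonal points} and prove the main result, Theorem~\ref{thm:main}: relative to a diagonal point, every lower semi-computable real is computable or complete.
Diagonal points are a variant of Miller's diagonally non-computably diagonalizable sequences~\cite{Mil04}, which are closely related to Levin's neutral measures~\cite{Lev76,DM13}.
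The proof borrows the use of the recursion theorem from Arslanov's completeness criterion~\cite{Ars81}.
The new ingredient is that the stages of an enumeration, which depend on a name, are replaced by a real-valued time that depends only on the point.

In section~\ref{sec:dimension} we determine which spaces have diagonal points above every oracle.
Kihara and Pauly~\cite{KP22} showed that the countable-dimensional spaces are those in which all points have a Turing degree relative to some oracle.
We prove that the absence of diagonal points corresponds in the same way to hereditary property~C.
This yields negative solutions in all infinite-dimensional computable Banach spaces and in all strongly infinite-dimensional spaces.

In section~\ref{sec:higher} we use the limit inversion theorem of~\cite{Bra18} to obtain one point that gives a negative solution for all iterated jumps.

Section~\ref{sec:applications} contains two applications.
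Sacks~\cite{Sac66} asked for a solution to Post's problem whose degree does not depend on the presentation of the input, and Lachlan~\cite{Lac75} excluded uniformly invariant solutions on Cantor space (see also~\cite{DS97}, and~\cite{Liu26} for recent work on Martin's conjecture).
We exclude name-invariant solutions on $\CC[0,1]$, without any uniformity assumption and without determinacy.
We also transfer the main result to a countable structure.

Two limitations should be stated. We prove nothing about Turing invariant operators on Cantor space. We also do not decide Post's problem for spaces that have property~C hereditarily but are not countable-dimensional.

\section{Computability relative to points}
\label{sec:points}

We use the terminology of~\cite{Wei00,Bra18}.
Let $(X,d,\alpha)$ be a computable metric space. Let $(B_j)_{j\in\IN}$ be the standard numbering of the open balls with center in $\range(\alpha)$ and rational radius, and let $(U_k)_{k\in\IN}$ be the standard numbering of the c.e.\ open sets.
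We put $N(x):=\{j\in\IN:x\in B_j\}$, and we take the sequences $p\in\Baire$ with $\range(p)=N(x)$ as the \emph{names} of $x$.
This representation is equivalent to the Cauchy representation.
A word $\tau\in\IN^*$ is a prefix of a name of $x$ if and only if all its entries are in $N(x)$. In this case we call $\tau$ \emph{admissible} for $x$.

For points $x,y$ of represented spaces we write $y\leq x$, and we say that $y$ is \emph{computable from} $x$, if some computable function maps every name of $x$ to a name of $y$.
The induced equivalence is denoted by $\equiv$, and its classes are called \emph{degrees}.
On $\Baire$ this is Turing reducibility, and on computable metric spaces it is the reducibility of~\cite{Mil04}.
Pairs $(x,y)$ are points of the product space.
By $\OO(\IN)$ we denote the power set of $\IN$, with enumerations as names.
A set $A\In\IN$ is \emph{c.e.\ in} $x$ if $A\leq x$ holds for $A$ as a point of $\OO(\IN)$.
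A real $\beta$ is \emph{lower semi-computable in} $x$ if $\{r\in\IQ:r<\beta\}$ is c.e.\ in $x$.
With the usual numbering $(W_e)_{e\in\IN}$ of the c.e.\ sets we define
\[W_e^x:=\{n\in\IN:(\exists j\in N(x))\;\langle n,j\rangle\in W_e\}.\]

\begin{lemma}[C.e.\ sets]
\label{lem:ce}
Let $X$ be a computable metric space.
\begin{enumerate}
\item If $(O_{k,n})_{k,n\in\IN}$ is a computable family of c.e.\ open sets, then there is a computable $h$ with $W^x_{h(k)}=\{n:x\in O_{k,n}\}$ for all $x\in X$ and $k\in\IN$.
\item A set is c.e.\ in $x\in X$ if and only if it is of the form $W_e^x$.
\item If $S\In\IN^3$ is c.e.\ in $x\in X$, then there is a computable $f:\IN\to\IN$ with $W^x_{f(k)}=\{i:(f(k),k,i)\in S\}$ for all $k$.
\item There is a computable family of functions $g_{e,n}:X\to[0,1]$ such that $n\in W_e^x\iff g_{e,n}(x)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is the smn-theorem.
For (2), suppose that a machine enumerates $A$ from every name of $x$.
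Then $n\in A$ if and only if the machine outputs $n$ on some word that is admissible for $x$.
This says that $x$ belongs to a certain union of finite intersections of balls, which is c.e.\ open uniformly in $n$. Now (1) applies. The converse is clear.
For (3), we obtain from (1) and (2) a computable $h$ with $W^x_{h\langle e,k\rangle}=\{i:(e,k,i)\in S\}$.
The recursion theorem with parameters yields a computable $f$ with $W_{f(k)}=W_{h\langle f(k),k\rangle}$.
For (4), let $c_j$ and $r_j$ be the center and the radius of $B_j$, and let $g_{e,n}(x)$ be the sum of the terms
\[2^{-\langle j,s\rangle-1}\min(1,\max(0,r_j-d(x,c_j)))\]
over all $j,s$ such that $\langle n,j\rangle$ appears in $W_e$ within $s$ steps.
\end{proof}

Hence every set $A$ that is c.e.\ in $x$ has \emph{weights}, by which we mean a sequence $(w_n)_{n\in\IN}\leq x$ of non-negative reals with $n\in A\iff w_n>0$.
By rescaling we can keep the weights below any computable sequence of positive bounds.

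The \emph{Turing jump} $x':=\J_X(x)$ is the characteristic function of $\{k:x\in U_k\}$ \cite[Definition~5.1]{Bra18}.
This set is c.e.\ in $x$, and all $W_e^x$ are many-one reducible to it, uniformly in $e$.
It follows that $y\leq x$ implies $y'\leq x'$ for points of computable metric spaces, and that on $\Baire$ we obtain the usual jump up to equivalence.
We have $x\leq x'$, since $x'$ decides $N(x)$. We have $x'\not\leq x$, since $\{e:e\notin W_e^x\}$ is not c.e.\ in $x$.
The next lemma is a special case of Soskov's jump inversion theorem~\cite{Sos00}.

\begin{lemma}[Low names]
\label{lem:low}
Every point $x$ of a computable metric space has a name $p$ with $p'\leq x'$.
\end{lemma}
\begin{proof}
We build $p$ from admissible words, starting with the empty one.
Let $\sigma$ be the word at stage $e$.
The statement that machine $e$ halts on some admissible extension of $\sigma$ is c.e.\ in $x$, uniformly in $e$ and $\sigma$, so $x'$ decides it.
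If it is true, then we pass to such an extension.
In either case we then append the $e$--th element of the infinite set $N(x)$.
The construction is computable from $x'$, and stage $e$ determines $p'(e)$.
\end{proof}

\begin{definition}[Post's problem]
We say that Post's problem is \emph{solvable at} $x\in X$ if there is a set $A$ that is c.e.\ in $x$ and satisfies $\chi_A\not\leq x$ and $x'\not\leq(x,\chi_A)$.
\end{definition}

This property only depends on the degree of $x$.
A point is called \emph{total} if it is equivalent to a point of $\Baire$.
By the relativized Friedberg--Muchnik theorem, Post's problem is solvable at all total points.

\section{Diagonal points}
\label{sec:diagonal}

No $p\in\Baire$ computes a function that is diagonally non-computable relative to $p$ itself.
For points of metric spaces this becomes possible if we allow the function to be multi-valued.
For $R\In\IN^2$ we write $R_e:=\{i:(e,i)\in R\}$.

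\begin{definition}[Diagonal points]
A point $x$ of a computable metric space is called \emph{diagonal} if there is a set $R\In\IN^2$ that is c.e.\ in $x$ and satisfies for all $e,i\in\IN$:
\begin{enumerate}
\item $R_e\neq\emptyset$,
\item if $W_e^x=\{i\}$, then $i\notin R_e$.
\end{enumerate}
\end{definition}

We construct such points in section~\ref{sec:dimension}.
The proof of the third statement in the next lemma is the argument which shows that continuous degrees are almost total~\cite{AIMS19}.

\begin{lemma}[Basic properties]
\label{lem:basic}
Let $x,y$ be points of computable metric spaces, and let $q\in\Baire$.
\begin{enumerate}
\item If $x$ is diagonal and $x\equiv y$, then $y$ is diagonal.
\item Diagonal points are not total.
\item If $(x,q)$ is diagonal, then $q\leq x$ and $x$ is diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is a computable $h$ with $W_e^y=W^x_{h(e)}$. If $R$ is a witness for $x$, then $\{(e,i):i\in R_{h(e)}\}$ is a witness for $y$.

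(2) Suppose that $R$ is a witness for $p\in\Baire$.
Fix an enumeration of $R$ that is computable from $p$, and let $i_e$ be the first element that appears in $R_e$.
By Lemma~\ref{lem:ce}~(3) there is an $e$ with $W_e^p=\{i_e\}$, which is a contradiction.

(3) Suppose that $q\not\leq x$, and choose a real $\beta\equiv q$.
Then $d(x,\alpha(n))\neq\beta+r$ for all $n\in\IN$ and $r\in\IQ$.
Hence the characteristic function $p$ of $\{(n,r):d(x,\alpha(n))<\beta+r\}$ is computable from $(x,q)$.
Conversely, $p$ and $q$ compute all the distances $d(x,\alpha(n))$ and hence $x$.
So $(x,q)\equiv\langle p,q\rangle$ is total, contrary to (2).
We conclude that $q\leq x$, and (1) applies.
\end{proof}

We now come to the main result.
The idea is that a real $\beta\not\leq x$ breaks all ties between the elements of $R_e$, and thereby selects one of them.
If $k$ enters the jump of $x$ at a late time, then the approximation of $\beta$ at this time makes the same selection.
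But then $x$ alone can predict an element of $R_e$, and this is what the definition of a diagonal point forbids.

\begin{theorem}[Negative solution]
\label{thm:main}
Let $x$ be a diagonal point, and let $\beta\in\IR$ be lower semi-computable in $x$.
Then $\beta\leq x$ or $(x,\beta)\equiv x'$.
\end{theorem}
\begin{proof}
Clearly $(x,\beta)\leq x'$. We assume $\beta\not\leq x$ and prove $x'\leq(x,\beta)$.
After adding an integer to $\beta$ we can assume $1\leq\beta<2$.

We first approximate $\beta$ in continuous time.
Let $(r_n)_{n\in\IN}$ be a computable enumeration of $\IQ\cap[1,2]$, and let $u_n\leq2^{-n}$ be weights for $\{n:r_n<\beta\}$.
For real $s>0$ we define
\[\beta_s:=1+\sup_{n\in\IN}\,(r_n-1)\min(1,su_n).\]
The $n$--th term is at most $s2^{-n}$, so $\beta_s$ is computable from $x$ and $s$, uniformly in $s$.
The values $\beta_s\in[1,\beta]$ are non-decreasing in $s$ and converge to $\beta$ for $s\to\infty$.

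Let $R$ be a witness that $x$ is diagonal, with weights $\rho_{e,i}\leq4^{-i}$.
For $t\in[1,2]$ we say that $i$ \emph{wins $e$ at $t$} if
\begin{equation}
\label{eq:win}
\rho_{e,i}\,t^i>\sup_{j\neq i}\rho_{e,j}\,t^j.
\end{equation}
We have $\rho_{e,j}t^j\leq2^{-j}$. Hence both sides of (\ref{eq:win}) are continuous in $t$ and uniformly computable from $x$ and $t$.
Moreover, (\ref{eq:win}) holds if and only if $\rho_{e,i}>\rho_{e,j}t^{j-i}$ for each $j\neq i$.
We need three properties of this notion.
\begin{enumerate}
\item[(a)] At most one $i$ wins $e$ at $t$, and this $i$ belongs to $R_e$.
\item[(b)] The set of all $t$ at which $i$ wins $e$ is an interval that is open in $[1,2]$.
\item[(c)] For every $e$ some $i$ wins $e$ at $\beta$.
\end{enumerate}
Property (a) holds since a winner has positive weight.
Property (b) follows from continuity and from the monotonicity of each function $t\mapsto t^{j-i}$.
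For (c) we note that the numbers $\rho_{e,i}\beta^i$ tend to $0$ and are not all $0$, so they attain a positive maximum.
If it were attained at two indices $i<j$, then $\beta=(\rho_{e,i}/\rho_{e,j})^{1/(j-i)}$ would be computable from $x$.

Now let $(\gamma_k)_{k\in\IN}$ be weights for $\{k:x\in U_k\}$.
We think of $1/\gamma_k$ as the time at which $k$ enters the jump.
The set
\[S:=\{(e,k,i):\gamma_k>0\mbox{ and $i$ wins $e$ at }\beta_{1/\gamma_k}\}\]
is c.e.\ in $x$.
By Lemma~\ref{lem:ce}~(3) there is a computable $f$ with $W^x_{f(k)}=\{i:(f(k),k,i)\in S\}$.
By (a) this set is empty or of the form $\{i\}$ with $i\in R_{f(k)}$.
The second case is excluded by the choice of $R$. Hence
\begin{equation}
\label{eq:tie}
\gamma_k>0\Longrightarrow\mbox{no $i$ wins $f(k)$ at $\beta_{1/\gamma_k}$}.
\end{equation}

Given $k$ and names of $x$ and $\beta$, we search for integers $i\geq0$ and $s\geq1$ such that $i$ wins $f(k)$ both at $\beta$ and at $\beta_s$.
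This condition is semi-decidable, and the search terminates by (b) and (c).
By (b), the number $i$ then wins $f(k)$ at $\beta_{\tilde s}$ for all real $\tilde s\geq s$.
With (\ref{eq:tie}) we obtain that either $\gamma_k=0$ or $\gamma_k>1/s$.
An approximation of $\gamma_k$ with error less than $1/(2s)$ tells us which case holds, and this determines $x'(k)$.
\end{proof}

For the applications we need a version in which the complement of a c.e.\ set is only given inside another c.e.\ set.

\begin{corollary}[Relative complements]
\label{cor:relative}
Let $x$ be diagonal, and let $A\In V\In\IN$ both be c.e.\ in $x$.
Then $V\setminus A$ is c.e.\ in $x$, or $x'\leq(x,V\setminus A)$, where $V\setminus A$ is considered as a point of $\OO(\IN)$.
\end{corollary}
\begin{proof}
Let $v_n\leq2^{-n}$ be weights for $V$. The real $\beta:=\sum_{n\in A}v_n$ is lower semi-computable in $x$.
The identity $\beta=\sum_{n\in\IN}v_n-\sum_{n\in V\setminus A}v_n$ shows that $\beta\leq(x,V\setminus A)$.
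If $\beta\not\leq x$, then Theorem~\ref{thm:main} yields the second alternative.
If $\beta\leq x$, then $V\setminus A$ is c.e.\ in $x$, because
\[m\in V\setminus A\iff\sum_{n\in A\cup\{m\}}v_n>\beta.\qedhere\]
\end{proof}

The case $V=\IN$ is the announced answer to Post's question.

\begin{corollary}[Two c.e.\ degrees]
\label{cor:Post}
If $x$ is diagonal and $A$ is c.e.\ in $x$, then $\chi_A\leq x$ or $(x,\chi_A)\equiv x'$.
In particular, Post's problem is not solvable at $x$.
\end{corollary}

The dichotomy extends to the finite levels of the difference hierarchy.

\begin{corollary}[Boolean combinations]
Let $x$ be diagonal, and let $A$ be a finite Boolean combination of sets that are c.e.\ in $x$.
Then $\chi_A\leq x$ or $(x,\chi_A)\equiv x'$.
\end{corollary}
\begin{proof}
By the normal form for Boolean combinations there is a chain $\IN=A_0\supseteq A_1\supseteq\dots\supseteq A_n\supseteq A_{n+1}=\emptyset$ of sets that are c.e.\ in $x$, such that $\chi_A$ takes alternating constant values on the layers $A_i\setminus A_{i+1}$.
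We choose $n$ minimal. The case $n=0$ is trivial, so let $n\geq1$, and assume $x'\not\leq(x,\chi_A)$.
The set $D:=A_{n-1}\setminus A_n$ is c.e.\ in $(x,\chi_A)$, and hence it is c.e.\ in $x$ by Corollary~\ref{cor:relative}.
If $n\geq2$, then $A_0\supseteq\dots\supseteq A_{n-2}\supseteq D$ is a shorter chain of the same kind.
So $n=1$, and $A$ and its complement are both c.e.\ in $x$.
\end{proof}

It does not extend to everything below $x'$.
Indeed, a name $p$ of a diagonal point $x$ as in Lemma~\ref{lem:low} satisfies $x\leq p\leq x'$.
Both reductions are strict, the first because $x$ is not total and the second because $p'\leq x'$.

\section{Diagonal points and dimension}
\label{sec:dimension}

Let $Q:=[0,1]^\IN$ be the Hilbert cube with its standard structure as a computable metric space.
The following fixed point construction goes back to Levin~\cite{Lev76} and Miller~\cite{Mil04}.

\begin{proposition}[Hilbert cube]
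\label{prop:cube}
For every $q\in\Baire$ there is a diagonal point $x\in Q$ with $q\leq x$ and $x'\equiv q'$.
\end{proposition}
\begin{proof}
We use the functions $g_{e,n}$ of Lemma~\ref{lem:ce} for the space $Q\times\Baire$, and we define $T:Q\to Q$ by
\[T(x)_e:=\min(1,\max(0,x_e+g_{e,0}(x,q)-g_{e,1}(x,q))).\]
This map is computable relative to $q$. Being continuous, it has a fixed point by the Schauder--Tychonoff theorem.
Let $x$ be any fixed point.
We define $R_e\In\{0,1\}$ by $0\in R_e\iff x_e<1$ and $1\in R_e\iff x_e>0$.
Then $R$ is c.e.\ in $x$, and no $R_e$ is empty.
If $W_e^{(x,q)}=\{0\}$, then $g_{e,0}(x,q)>0=g_{e,1}(x,q)$. So $T(x)_e=x_e$ forces $x_e=1$, and $0\notin R_e$.
Likewise $W_e^{(x,q)}=\{1\}$ forces $x_e=0$, and $1\notin R_e$.
Hence $(x,q)$ is diagonal. By Lemma~\ref{lem:basic} we obtain that $q\leq x$ and that $x$ is diagonal.

Binary expansions provide a computable surjection $\theta:2^\IN\to Q$.
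The preimage under $\theta$ of the set of fixed points is a non-empty $\Pi^0_1$--class relative to $q$.
By the low basis theorem~\cite{JS72} it contains a $p$ with $\langle p,q\rangle'\leq q'$.
For $x:=\theta(p)$ this gives $q'\leq x'\leq p'\leq q'$.
\end{proof}

We consider Banach spaces over $\IR$.

\begin{theorem}[Banach spaces]
\label{thm:Banach}
For a computable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is infinite-dimensional,
\item $X$ contains a diagonal point $x$ with $x'\equiv0'$,
\item Post's problem is not solvable at some point of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:Post} shows that (2) implies (3).
If $X$ is finite-dimensional, then it is computably isomorphic to some $\IR^n$.
Every real is total, since it is either rational or equivalent to its continued fraction.
Hence all points of $X$ are total, so (3) implies (1).

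To prove that (1) implies (2), we construct a computable sequence $(v_n)_{n\in\IN}$ in $X$ such that
\[c_N:=\min\Big\{\Big\|\sum_{n\leq N}s_nv_n\Big\|:\max_{n\leq N}|s_n|=1\Big\}>0\]
for all $N$, and such that $\|v_n\|<2^{-n}\min(1,c_0,\dots,c_{n-1})$ for all $n$.
The minimum $c_N$ is computable from $v_0,\dots,v_N$, and it is positive if and only if these vectors are linearly independent.
Given $v_0,\dots,v_{n-1}$, we can therefore search the dense sequence for a vector outside their span, and we obtain $v_n$ by multiplying it with a small positive rational.

The map $\iota:Q\to X,t\mapsto\sum_nt_nv_n$ is computable, and for all $s,t\in Q$ we have
\[\|\iota(s)-\iota(t)\|\geq c_N\Big(\max_{n\leq N}|s_n-t_n|-2^{-N}\Big).\]
Given $\iota(t)$ and $N$, we can search for a rational $s\in Q$ of finite support with $\|\iota(s)-\iota(t)\|<2^{-N}c_N$.
Then $|s_n-t_n|<2^{-N+1}$ for all $n\leq N$.
This shows $t\equiv\iota(t)$, and (2) follows from Proposition~\ref{prop:cube} and Lemma~\ref{lem:basic}~(1).
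\end{proof}

\begin{corollary}[Continuous functions]
There is a continuous $f:[0,1]\to\IR$ with $f\leq0'$ and $0'\not\leq f$, such that every set $A$ that is c.e.\ in $f$ satisfies $\chi_A\leq f$ or $(f,\chi_A)\equiv0'$.
\end{corollary}

Convexity is not the real source of diagonal points.
A space $Y$ has \emph{property~C} if for every sequence $(\UU_n)_{n\in\IN}$ of open covers of $Y$ there are families $\VV_n$ of pairwise disjoint open sets, such that each member of $\VV_n$ is contained in a member of $\UU_n$ and $\bigcup_n\VV_n$ covers $Y$~\cite{Hav74,AG78}.
Since every separable metrizable space embeds into $Q$, the next theorem applies to all of them.

\begin{theorem}[Property C]
\label{thm:C}
For a subset $X$ of a computable metric space $M$ the following are equivalent:
\begin{enumerate}
\item some subspace of $X$ does not have property~C,
\item for every $q\in\Baire$ there is a diagonal point $x\in X$ with $q\leq x$.
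\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that a sequence of open covers of $Y\In X$ witnesses the failure of property~C.
After passing to countable subcovers we can write the $e$--th cover as $\{O_{e,i}\cap Y:i\in\IN\}$ with open sets $O_{e,i}\In M$.
It suffices to consider oracles $q$ that compute $\{(e,i,j):B_j\In O_{e,i}\}$.
With the functions of Lemma~\ref{lem:ce} for $M\times\Baire$ we define
\[V_{e,i}:=\Big\{x\in Y\cap O_{e,i}:2^{-i}g_{e,i}(x,q)>\sup_{j\neq i}2^{-j}g_{e,j}(x,q)\Big\}.\]
For each $e$ these sets are open in $Y$, pairwise disjoint, and contained in members of the $e$--th cover.
Hence some $x\in Y$ lies in none of the $V_{e,i}$.
The sets $R_e:=\{i:x\in O_{e,i}\}$ are non-empty and uniformly c.e.\ in $(x,q)$.
If $W_e^{(x,q)}=\{i\}$ and $i\in R_e$, then $x\in V_{e,i}$, which is not the case.
So $(x,q)$ is diagonal, and (2) follows from Lemma~\ref{lem:basic}~(3).

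Conversely, suppose that all subspaces of $X$ have property~C.
By Lemma~\ref{lem:ce}~(1) there is a computable $h$ such that
\[W^x_{h(k,j,n)}=\{i:(\exists l\in N(x))\;\langle k,j,n,i,l\rangle\in W_j^x\}\]
for all $x\in M$.
Let $Y_k:=\{x\in X:(\forall e)(\exists i)\;\langle e,i\rangle\in W_k^x\}$.
For fixed $k,j,n$ the sets
\[O^{k,j}_{n,i}:=\{x\in Y_k:\langle h(k,j,n),i\rangle\in W_k^x\}\qquad(i\in\IN)\]
form an open cover of $Y_k$.
For fixed $k,j$ we apply property~C to this sequence of covers, and we merge the members of each resulting family according to a cover element that contains them.
This yields relatively open sets $V^{k,j}_{n,i}\In O^{k,j}_{n,i}$ that are pairwise disjoint for fixed $n$ and that together cover $Y_k$. Let
\[C:=\{\langle k,j,n,i,l\rangle:B_l\cap Y_k\In V^{k,j}_{n,i}\}.\]
Assume that $x\in X$ is diagonal with witness $R$, and that $\chi_C\leq x$.
Choose $k,j$ with $W_k^x=\{\langle e,i\rangle:i\in R_e\}$ and $W_j^x=C$.
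Then $x\in Y_k$, so $x\in V^{k,j}_{n,i}$ for some $n,i$.
For $e:=h(k,j,n)$ we obtain $W_e^x=\{m:x\in V^{k,j}_{n,m}\}=\{i\}$, while $x\in O^{k,j}_{n,i}$ means $i\in R_e$.
This contradiction shows that (2) fails for $q=\chi_C$.
\end{proof}

We say that Post's problem is \emph{solvable on $X$ relative to $q$} if it is solvable at $(x,q)$ for all $x\in X$.
A space is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces.
The first part of the next corollary is a consequence of work of Kihara and Pauly~\cite{KP22}.

\begin{corollary}[Post's problem and dimension]
Let $X$ be a subset of a computable metric space.
\begin{enumerate}
\item If $X$ is countable-dimensional, then Post's problem is solvable on $X$ relative to some oracle.
\item If $X$ has a subspace without property~C, then Post's problem is not solvable on $X$ relative to any oracle.
\end{enumerate}
\end{corollary}
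\begin{proof}
(1) Let $X=\bigcup_kX_k$, where $X_k$ has a base $(C_{k,n})_{n\in\IN}$ of relatively clopen sets.
Let $q$ record for all $k,n,l$ which of the statements $B_l\cap X_k\In C_{k,n}$, $B_l\cap C_{k,n}=\emptyset$ and $C_{k,n}\In B_l$ are true.
For $x\in X_k$ let $p$ be the characteristic function of $\{n:x\in C_{k,n}\}$.
Then $(x,q)\equiv\langle p,q\rangle$ is total.
(2) follows from Theorem~\ref{thm:C} and Corollary~\ref{cor:Post}.
\end{proof}

Spaces with property~C are weakly infinite-dimensional~\cite{AG78}.
Hence (2) applies to every strongly infinite-dimensional space.
Such a space can be Polish and totally disconnected, and it can be a subspace of a weakly infinite-dimensional compactum~\cite{Pol81}.

\section{Higher jumps on represented spaces}
\label{sec:higher}

The jump of a point is always total, so Post's problem is solvable at $x'$.
To obtain negative solutions on higher levels we have to supply a new diagonal point that only becomes visible after a jump has been taken.
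The Galois connection between Turing jumps and limits allows us to do this on all finite levels at once.

Let $z$ be a point of a represented space, and let $b\in\Baire$.
We write $y\leq_n(z,b)$ if a single computable function maps $\langle p,b\rangle^{(n)}$ to a name of $y$ for every name $p$ of $z$. We omit $b$ if it is the zero sequence.
A set $A\in\OO(\IN)$ is \emph{$\Sigma^0_{n+1}$ in $z$} if $A\leq_nz$, and it is \emph{$\Delta^0_{n+1}$ in $z$} if the same also holds for its complement.
A set $A$ that is $\Sigma^0_{n+1}$ in $z$ is \emph{complete} on this level if for every set $C$ that is $\Sigma^0_{n+1}$ in $z$ a single computable function maps $\langle\chi_A,p^{(n)}\rangle$ to $\chi_C$ for all names $p$ of $z$.

We use the following results, where $\lim\langle w_0,w_1,\dots\rangle:=\lim_{k\to\infty}w_k$.
\begin{enumerate}
\item[(J1)] The maps $\lim$ and $\J_X$ are limit computable. Hence their values are uniformly computable from the jump of a name of the input \cite[Example~2.2, Theorem~2.14 and Proposition~5.2]{Bra18}.
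\item[(J2)] For every computable $F:\In\Baire\to\Baire$ there is a computable $G$ with $F(p)'=G(p')$ for all $p$ in the domain of $F$ \cite[Corollary~2.15]{Bra18}.
\item[(J3)] For every $r\in\Baire$ there is a map $I:\Baire\to\Baire$ with $\lim I(w)=w$, such that $\langle r,I(w)\rangle'$ is computable from $\langle r',w\rangle$, uniformly in $w$ \cite[Theorem~3.1 and the proof of Theorem~3.7]{Bra18}.
\end{enumerate}

Let $Q^{(n)}$ be the $n$--th jump of the represented space $Q$. So $p$ is a name of $x$ in $Q^{(n)}$ if $n$ applications of $\lim$ turn $p$ into a name of $x$ in $Q$.
We consider the product
\[Z:=\prod_{n\in\IN}Q^{(n)}\]
with the shift $\sigma(x_0,x_1,\dots):=(x_1,x_2,\dots)$, which maps $Z$ to itself.
Limits in $\Baire$ are taken componentwise.
Hence, up to a computable rearrangement of entries, a name of $z=(x_0,x_1,\dots)$ consists of a name of $x_0$ in $Q$ and a sequence that converges to a name of $\sigma z$ in $Z$.
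The following lemma is in the spirit of Soskov's analysis of sequences of sets~\cite{Sos00}.

\begin{lemma}[Shift]
\label{lem:shift}
Let $z=(x_0,x_1,\dots)\in Z$ and $b\in\Baire$, and let $b^+:=(x_0,b)'$.
\begin{enumerate}
\item A set $A\in\OO(\IN)$ satisfies $A\leq_0(z,b)$ if and only if it is c.e.\ in $(x_0,b)$.
\item For every point $y$ of a represented space, $y\leq_{n+1}(z,b)\iff y\leq_n(\sigma z,b^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that a machine enumerates $A$ from $b$ and any name of $z$.
Every word is a prefix of a sequence that converges to a name of $\sigma z$.
Given $b$ and a name of $x_0$, we can thus enumerate $A$ by running the machine with all words in place of the converging sequence.
The converse is clear.

(2) By (J1) we can uniformly compute $\langle w,b^+\rangle$ from $\langle p,b\rangle'$, where $p$ is any name of $z$ and $w$ is a name of $\sigma z$.
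Applying (J2) $n$ times, we compute $\langle w,b^+\rangle^{(n)}$ from $\langle p,b\rangle^{(n+1)}$.
This proves the implication from right to left.

For the other implication we use Lemma~\ref{lem:low} to fix a name $r$ of $(x_0,b)$ with $r'\leq b^+$, and we choose $I$ according to (J3).
If $w$ is a name of $\sigma z$, then $\langle r,I(w)\rangle$ uniformly computes $\langle p,b\rangle$ for a name $p$ of $z$.
By (J2) and (J3), the jump $\langle p,b\rangle'$ is then uniformly computable from $\langle w,b^+\rangle$.
After $n$ further applications of (J2) we obtain $\langle p,b\rangle^{(n+1)}$ from $\langle w,b^+\rangle^{(n)}$.
\end{proof}

\begin{theorem}[Negative solution on all levels]
\label{thm:levels}
There is a point $z\in Z$ such that for every $n\in\IN$:
\begin{enumerate}
\item some set is $\Sigma^0_{n+1}$ in $z$ but not $\Delta^0_{n+1}$ in $z$,
\item every set that is $\Sigma^0_{n+1}$ in $z$ is either $\Delta^0_{n+1}$ in $z$ or complete on this level.
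\end{enumerate}
\end{theorem}
\begin{proof}
Let $b_0$ be the zero sequence.
Given $b_n$, we use Proposition~\ref{prop:cube} to choose a diagonal $x_n\in Q$ with $b_n\leq x_n$, and we put $b_{n+1}:=(x_n,b_n)'$.
Let $z:=(x_0,x_1,\dots)$.
By $n$ applications of Lemma~\ref{lem:shift}~(2) we have $y\leq_nz\iff y\leq_0(\sigma^nz,b_n)$ for every point $y$.
In particular, $x_n\leq_nz$.
By Lemma~\ref{lem:shift}~(1) the sets that are $\Sigma^0_{n+1}$ in $z$ are exactly the sets that are c.e.\ in $(x_n,b_n)\equiv x_n$.
Now (1) follows from $x_n'\not\leq x_n$.
If $A$ is $\Sigma^0_{n+1}$ but not $\Delta^0_{n+1}$ in $z$, then $x_n'\leq(x_n,\chi_A)$ by Corollary~\ref{cor:Post}.
Since $x_n\leq_nz$, and since $x_n'$ decides every set that is c.e.\ in $x_n$, the set $A$ is complete.
\end{proof}

\section{Applications}
\label{sec:applications}

Corollary~\ref{cor:Post} concerns sets that depend only on the point $x$.
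In analogy with Sacks's question one might allow the set to depend on the name and only require that its degree over $x$ does not.
This gives no additional solutions.
By a \emph{c.e.\ operator} we mean a computable map $W:\Baire\to\OO(\IN)$.

\begin{theorem}[Invariant operators]
Let $x$ be a diagonal point, and let $W$ be a c.e.\ operator.
If the degree of $(x,\chi_{W(p)})$ is the same for all names $p$ of $x$, then it is the degree of $x$ or the degree of $x'$.
\end{theorem}
\begin{proof}
Only countably many sets are computable from a given degree, so $W$ takes only countably many values on the names of $x$.
These names form a dense $G_\delta$--set in $N(x)^\IN$.
By the Baire category theorem there are a set $A$ and an admissible word $\tau$ such that the names $p$ with $W(p)=A$ are dense among the extensions of $\tau$.
We claim that $n\in A$ if and only if $W$ outputs $n$ on some admissible extension of $\tau$.
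If $n\in A$, then a long enough prefix of a name $p$ that extends $\tau$ and has $W(p)=A$ is such an extension.
Conversely, every admissible extension of $\tau$ is a prefix of a name $p$ with $W(p)=A$.
Hence $A$ is c.e.\ in $x$, and Corollary~\ref{cor:Post} applies.
\end{proof}

The same holds for Cauchy names, since we can compose $W$ with a computable translation.
With Theorem~\ref{thm:Banach} we obtain the following.

\begin{corollary}[No invariant solution]
Let $X$ be an infinite-dimensional computable Banach space.
There is no c.e.\ operator $W$ such that for every $x\in X$ the degree of $(x,\chi_{W(p)})$ is independent of the name $p$ of $x$ and lies strictly between the degrees of $x$ and $x'$.
\end{corollary}

Our second application concerns computable structure theory, for which we follow~\cite{Mon21}.
A \emph{relation} on a countable structure $\MM$ with domain $M$ is a subset of $\IN\times M^*$.
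It is \emph{relatively intrinsically c.e.}\ (r.i.c.e.) if its image in every copy of $\MM$ with domain $\IN$ is c.e.\ in this copy.
\emph{Relatively intrinsically computable} relations are defined likewise.
We call an r.i.c.e.\ relation $P$ \emph{Turing complete} if in every copy the image of each r.i.c.e.\ relation is computable from the copy together with the image of $P$.
By a theorem of Ash, Knight, Manasse and Slaman~\cite{AKMS89} and of Chisholm~\cite{Chi90}, a relation $P$ is r.i.c.e.\ if and only if there are a tuple $\bar c\in M^*$ and uniformly c.e.\ sets $\Phi_{n,m}$ of existential formulas such that
\[(n,\bar a)\in P\iff\MM\models\varphi(\bar c,\bar a)\mbox{ for some }\varphi\in\Phi_{n,|\bar a|}.\]

\begin{theorem}[Post's problem for structures]
There is a countable structure $\MM$ with a low copy such that:
\begin{enumerate}
\item some r.i.c.e.\ relation on $\MM$ is not relatively intrinsically computable,
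\item every r.i.c.e.\ relation on $\MM$ is relatively intrinsically computable or Turing complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x\in Q$ be diagonal with $x'\equiv0'$.
We code $N(x)$ in a standard way.
Let $\MM$ be a countable set with a permutation that has infinitely many cycles of length $j+1$ for each $j\in N(x)$ and no other orbits.
Every copy of $\MM$ computes a name of $x$, and every name of $x$ computes a copy.
A name $p$ as in Lemma~\ref{lem:low} yields a low copy, and this copy does not compute $x'$.
On the other hand, $\{k:x\in U_k\}$ is c.e.\ in every copy. Considered as a relation with empty tuples, this set proves (1).

By the \emph{type} of a tuple we mean the isomorphism type of the finite substructure that it generates, with the tuple marked. We code types by natural numbers.
Every copy computes the types of its tuples.
Tuples of the same type are mapped to each other by an automorphism of $\MM$.
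A type is realized in $\MM$ if and only if all its cycle lengths are of the form $j+1$ with $j\in N(x)$. So the set of realized types is c.e.\ in $x$.

Let $P$ be r.i.c.e., with parameters $\bar c$ and formulas $\Phi_{n,m}$ as above. We define
\begin{align*}
V_P&:=\{\langle n,t\rangle:n\in\IN\mbox{ and $t$ is the type of $\bar c\bar a$ for some }\bar a\in M^*\},\\
A_P&:=\{\langle n,t\rangle:\mbox{$t$ is the type of $\bar c\bar a$ for some $\bar a$ with }(n,\bar a)\in P\}.
\end{align*}
The set $V_P$ is c.e.\ in $x$, since the types that occur in it are the realized types that extend the type of $\bar c$.
An existential formula holds of $\bar c\bar a$ if and only if the type of $\bar c\bar a$ extends to a realized type that satisfies the quantifier-free part of the formula.
Hence $A_P$ is c.e.\ in $x$ too, and $(n,\bar a)\in P$ holds if and only if $\langle n,t\rangle\in A_P$ for the type $t$ of $\bar c\bar a$.

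We apply Corollary~\ref{cor:relative} to $A_P\In V_P$.
If $V_P\setminus A_P$ is c.e.\ in $x$, then the complement of $P$ is c.e.\ in every copy, so $P$ is relatively intrinsically computable.
Otherwise $x'\leq(x,V_P\setminus A_P)$.
Any copy together with the image of $P$ enumerates $V_P\setminus A_P$, and therefore it computes $x'$.
For every r.i.c.e.\ relation $S$ it then decides the set $A_S$, and hence the image of $S$.
So $P$ is Turing complete.
\end{proof}

\end{document}
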